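\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\newcommand{\htop}{h_{\textnormal{top}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{step}{Step}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Piecewise affine dynamics without MMEs]{Piecewise affine maps and homeomorphisms without measures of maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Piecewise affine interval maps and piecewise affine surface homeomorphisms always have a measure of maximal entropy. We show that both statements fail one dimension higher. There are topologically mixing examples with no such measure: a continuous piecewise affine map of the square, and a piecewise affine homeomorphism of the $3$-sphere. Moreover, nonexistence is $C^0$-dense among piecewise affine maps of every closed manifold of dimension at least two, and among piecewise affine homeomorphisms in dimension at least three.
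\end{abstract}

\maketitle

\section{Introduction}

By the variational principle, the topological entropy of a continuous map of a compact metric space can be approximated by entropies of invariant probability measures. A measure whose entropy equals the topological entropy is called a measure of maximal entropy (MME). Whether one exists depends on how much complexity the map produces at arbitrarily small scales, so the answer is tied to regularity.

Every $C^\infty$ map of a compact manifold has an MME, by a theorem of Newhouse \cite{Newhouse}. In finite smoothness this fails for diffeomorphisms in dimension four \cite{Misiurewicz} and two \cite{Buzzi14}, and for interval maps \cite{Buzzi97}, even mixing ones \cite{Ruette}. For surface diffeomorphisms there are also strong positive results on existence, finiteness and uniqueness \cite{Burguet,BCS,LinTian}.

The counterexamples in finite smoothness are assembled from infinitely many horseshoes, each placed by hand. A piecewise affine map leaves no room for this, since it is given by finitely many real numbers. In low dimension such maps do behave like $C^\infty$ maps. On the interval they always have an MME \cite{Hofbauer,MS}. Buzzi \cite{Buzzi09} proved that a piecewise affine homeomorphism of a compact affine surface with positive entropy has a finite, nonzero number of ergodic MMEs. In the same paper he gave two surface maps with no MME. One is piecewise affine but discontinuous, and the other is continuous but piecewise quadratic. This left the following question, which to our knowledge has remained open.

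\begin{question}\label{que:main}
Does every continuous piecewise affine surface map have a measure of maximal entropy? Does every piecewise affine homeomorphism have one, in any dimension?
\end{question}

We answer both parts negatively, following the strategy that Oprocha and Tomaszewski \cite{OT} used on the Gehman dendrite. They split the system into a boundary with small entropy and a part coded by a countable Markov graph. The graph is not positive recurrent, so its entropy is approached only by measures that drift to the boundary. They place this structure at a small scale and give it more entropy than the rest of the system. In our examples the boundary consists of one or two vertices of a triangulation. A piecewise affine map commutes with homotheties near a fixed vertex, and so finitely many affine pieces generate all levels of an infinite graph.

The results are as follows.
\begin{enumerate}
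\item On a closed manifold of dimension at least two, every continuous map is a uniform limit of piecewise affine maps with no MME. In dimension at least three, every piecewise affine homeomorphism is a uniform limit of piecewise affine homeomorphisms with no MME. In both cases one can approximate instead by maps with exactly one MME (Theorem~\ref{thm:main}).
\item There is an explicit mixing piecewise affine map of the square with no MME. Such maps realize every positive finite value of the entropy (Theorem~\ref{thm:square}).
\item There is a mixing piecewise affine homeomorphism of $S^3$ with no MME (Theorem~\ref{thm:sphere}).
\end{enumerate}
By the existence theorems recalled above, none of these dimensions can be lowered.

Several ingredients are borrowed. Cones over chaotic maps appear in \cite{Buzzi09,KR}, and the idea of letting the distance to the vertex perform a random walk is already present in Buzzi's examples. The difficulty is to stop this walk away from the vertex. An invertible affine map that sends rays from the vertex to such rays is linear, so a continuous piecewise affine barrier must disturb the angular dynamics. We need barriers that neither create entropy nor make the walk positive recurrent. The first model is a Lozi map \cite{Lozi} with a variable parameter, which we analyse as in the anti-integrable limit of \cite{AA}. Inserting large entropy into a small periodic ball is a classical device \cite{Yano}. The example on $S^3$ uses the semiconjugacy of Franks \cite{Franks}.

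Section~2 collects the facts from piecewise affine topology and entropy theory that we need. Section~3 contains two lemmas that bound the entropy of an extension. Section~4 proves the approximation theorem, and Section~5 constructs the mixing examples. Section~6 describes what remains open.

\section{Preliminaries}

We write $\mathbb N=\{0,1,\dots\}$. All invariant measures are Borel probability measures, and $S_n\xi$ denotes the $n$-th Birkhoff sum of a function $\xi$.

\subsection{Polyhedra and piecewise affine maps}

A map between compact polyhedra is \emph{piecewise affine} if it is continuous and is affine on each simplex of some finite triangulation. Manifolds, balls and embeddings are understood in this category, and a closed manifold is a compact one without boundary. We refer to \cite{RS} for background.

Compositions of piecewise affine maps are piecewise affine, and so are maxima and minima of piecewise affine functions. Every continuous map between compact polyhedra is a uniform limit of piecewise affine maps. A piecewise affine map from a compact subpolyhedron of $X$ to a ball extends to a piecewise affine map from $X$ to that ball. To see this, identify the ball with a cube, triangulate, and choose the images of the remaining vertices arbitrarily.

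\begin{theorem}[Disc theorem, {\cite[Chapter 3]{RS}}]\label{thm:disc}
Let $D$ and $U$ be oriented $d$-balls, and let $e_1,e_2\colon D\to\Int U$ be piecewise affine embeddings that both preserve or both reverse orientation. Then there is a piecewise affine homeomorphism $h$ of $U$, equal to the identity on $\partial U$, with $h\circ e_1=e_2$.
\end{theorem}

\subsection{Notions from entropy theory}

A \emph{system} $(X,f)$ is a continuous self-map of a compact metric space. It is \emph{mixing} if for all nonempty open $U,V$ we have $f^n(U)\cap V\ne\emptyset$ for all large $n$. We use the following standard facts without comment (see e.g.\ \cite{Walters}).

Piecewise affine maps are Lipschitz, so their entropy is finite. A system of finite entropy that has an MME has an ergodic one. If $f^N$ has an MME, then averaging gives an MME for $f$. Invariant measures of $f$ correspond bijectively, with equal entropies, to shift-invariant measures on the space of \emph{full orbits} $(p_n)_{n\in\Z}$, where $p_{n+1}=f(p_n)$.

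For a compact set $K\subset X$, let $h(f,K)$ be its entropy defined by $(n,\eps)$-separated subsets of $K$.

\begin{theorem}[\cite{LW}]\label{thm:LW}
Let $\pi\colon(X,f)\to(Y,g)$ be a factor map. Then every $f$-invariant measure $\nu$ satisfies
\[
h_{\pi_*\nu}(g)\le h_\nu(f)\le h_{\pi_*\nu}(g)+\sup_{y\in Y}h(f,\pi^{-1}(y)).
\]
\end{theorem}

\begin{theorem}[\cite{Bowen,PP}]\label{thm:Gibbs}
Let $(Y,\sigma)$ be a full one-sided shift on finitely many symbols or a hyperbolic automorphism of $\T^2$. Let $\xi\colon Y\to\R$ be a H\"older function whose integral is not the same for all invariant measures. For each $s\in\R$ there is a unique invariant measure $\eta_s$ maximizing $h_\eta(\sigma)+s\int\xi\,d\eta$, and it is ergodic. The functions $s\mapsto h_{\eta_s}(\sigma)$ and $s\mapsto\int\xi\,d\eta_s$ are continuous, and the second is strictly increasing. Under $\eta_s$, the variables $(S_n\xi-n\int\xi\,d\eta_s)/\sqrt n$ converge in law to a nondegenerate centred Gaussian.
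\end{theorem}

\section{Ordered extensions and measures of maximal entropy}

Each of our examples becomes an extension of a hyperbolic system once its special vertices are blown up. The first lemma shows that the fibres carry no entropy.

\begin{lemma}\label{lem:order}
Let $\pi\colon(X,f)\to(Y,g)$ be a factor map and let $\phi\colon X\to[0,1]$ be continuous and injective on each fibre. Suppose that $\phi(p)<\phi(q)$ implies $\phi(f(p))<\phi(f(q))$ whenever $\pi(p)=\pi(q)$. Then $h_\nu(f)=h_{\pi_*\nu}(g)$ for every invariant measure $\nu$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. By compactness there is $\delta>0$ such that the values of $\phi$ differ by at least $\delta$ at any two points of one fibre that are at least $\eps$ apart. List an $(n,\eps)$-separated subset of a fibre in increasing order of $\phi$. The order is the same at all times, so at any given time at most $1/\delta$ consecutive pairs are $\eps$ apart. Each consecutive pair is $\eps$ apart at one of the first $n$ times. Hence the set has at most $1+n/\delta$ points, and Theorem~\ref{thm:LW} applies.
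\end{proof}

In the second lemma, $S_n\xi$ should be thought of as the logarithm of the distance to a vertex. The lemma replaces the failure of positive recurrence when the steps of the walk do not lie in a lattice.

\begin{lemma}\label{lem:critical}
Let $(Y,\sigma)$ be as in Theorem~\ref{thm:Gibbs}, with MME $\eta_0$. Let $\xi$ be H\"older, with $\int\xi\,d\eta_0\le0$ and $\xi(y)>0$ at some fixed point $y$. Then there is $s_*\ge0$ with $\int\xi\,d\eta_{s_*}=0$. The number $h^*=h_{\eta_{s_*}}(\sigma)$ is positive, and
\[
h^*=\max\Big\{h_\eta(\sigma)\colon \int\xi\,d\eta\ge0\Big\}.
\]
An ergodic measure $\eta$ satisfies $h_\eta(\sigma)<h^*$ in each of the following cases:
\begin{enumerate}
\item $\int\xi\,d\eta>0$;
\item $\sup_n\eta\{S_n\xi<-R\}\to0$ as $R\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $h_{\eta_s}(\sigma)+s\int\xi\,d\eta_s\ge s\xi(y)$, the integral $\int\xi\,d\eta_s$ is positive for large $s$. Thus $s_*$ exists by continuity. If $\eta\neq\eta_{s_*}$ and $\int\xi\,d\eta\ge0$, then
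\[
h_\eta(\sigma)\le h_\eta(\sigma)+s_*\int\xi\,d\eta<h^*.
\]
This gives the formula for $h^*$ and case (1). A suitable convex combination of $\delta_y$ and $\eta_0$ has positive entropy and positive integral, so $h^*>0$. In case (2) the ergodic theorem gives $\int\xi\,d\eta\ge0$, and the central limit theorem excludes $\eta=\eta_{s_*}$.
\end{proof}

\section{Main result}

We now prove the approximation theorem. We first build a model in a box, whose levels are the vertices of a countable graph. We then insert a high iterate of the model along a periodic ball.

\begin{theorem}\label{thm:main}
Let $M$ be a closed piecewise affine manifold of dimension $d$, let $f\colon M\to M$, and let $\gamma>0$. Suppose that either
\begin{itemize}
\item[(a)] $d\ge2$ and $f$ is continuous, or
\item[(b)] $d\ge3$ and $f$ is a piecewise affine homeomorphism.
\end{itemize}
Then there are piecewise affine maps $f_0,f_1\colon M\to M$, which are homeomorphisms in case \textup{(b)}, such that
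\begin{enumerate}
\item $d_{\sup}(f,f_0)<\gamma$ and $d_{\sup}(f,f_1)<\gamma$,
\item $f_0$ has no measure of maximal entropy,
\item $f_1$ has exactly one measure of maximal entropy.
\end{enumerate}
\end{theorem}

For $d=3$ one may take any homeomorphism in (b), since it is a uniform limit of piecewise affine ones \cite{Moise}.

\begin{proof}
The two cases are treated together.

\begin{step}
Definition of the models.
\end{step}

Let $\chi\colon\R\to\R$ be the continuous function that equals the identity on $[-2,2]$ and has slope $1/100$ elsewhere. Put
\[
g_0(x,z)=\max\Big\{\frac z2,\ \min\Big\{z+2x,\ 2z,\ \frac{1+2z}3\Big\}\Big\},
\qquad g_1(x,z)=\frac{1+z}2 .
\]
Both functions are strictly increasing in $z$. Let $b=0$ in case (a) and $b=1$ in case (b). On the box $B=[-3,3]\times[-4,4]\times[-1,2]$ define, for $j=0,1$,
\[
T_j(x,y,z)=\big(\chi(by+12z-12|x|),\ x,\ g_j(x,z)\big).
\]
The argument of $\chi$ has modulus at most $52$, and $g_j$ takes values in $[-1/2,5/3]$. Hence $T_j(B)\subset\Int B$.

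If $b=1$, one recovers $x$, then $z$, then $y$ from the image. The Jacobian is $-\chi'\,\partial_zg_j<0$. So $T_j$ is an orientation-reversing piecewise affine embedding. If $b=0$, the coordinates $(x,z)$ evolve by a piecewise affine map $T_j'$ of a rectangle. Its full orbits are identified with those of $T_j$ by $y_n=x_{n-1}$.

\begin{claim}\label{cl:central}
Along every full orbit of $T_j$ we have $z_n\in[0,1]$, and $z_n=1$ if $j=1$. Apart from one Dirac mass, every ergodic measure is carried by full orbits with $|x_n|<2$ for all $n$.
\end{claim}

\begin{proof}
At each step the distance from $z$ to $[0,1]$ is multiplied by at most $2/3$, and for $j=1$ the distance to $1$ is halved. This proves the first assertion.

Let $z\in[0,1]$ and $|x|\ge2$. The argument of $\chi$ is then at most $-8$, so the image lies in $B_-=B\cap\{x\le-2,\ 0\le z\le1\}$. In particular $T_j(B_-)\subset B_-$. On $B_-$ we have $g_0=z/2$, and $T_j$ is affine and contracts the norm $\max\{|x|,|y|/2,|z|\}$ by the factor $1/2$. So $B_-$ carries a single invariant measure, which is a Dirac mass.
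\end{proof}

We call the orbits with $|x_n|<2$ for all $n$ \emph{central}. Along them $\chi$ acts as the identity. Writing $|x_n|=\omega_nx_n$ with $\omega_n\in\{\pm1\}$, we obtain
\begin{equation}\label{eq:rec}
\omega_nx_n=z_n-\frac{x_{n+1}-bx_{n-1}}{12}\qquad(n\in\Z).
\end{equation}
We also have $z_{n\pm1}\le2z_n$, because $z/2\le g_0(x,z)\le2z$ for $z\in[0,1]$.

\begin{claim}\label{cl:solve}
Let $\omega\in\{\pm1\}^\Z$ and $z\in[0,1]^\Z$ with $z_{n\pm1}\le2z_n$ for all $n$. Then \eqref{eq:rec} has exactly one bounded solution. It depends continuously on $(\omega,z)$ in the product topology, and $z_n/2\le\omega_nx_n\le3z_n/2$.
\end{claim}

\begin{proof}
Equation \eqref{eq:rec} is a fixed point problem for an affine map of $\ell^\infty(\Z)$ with Lipschitz constant at most $1/6$. Its solution is given by a uniformly convergent Neumann series, which proves existence, uniqueness and continuity.

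Fix $n$ and put $m=\sup_k2^{-|k|}|x_{n+k}|$. Since $2^{-|k|}z_{n+k}\le z_n$, equation \eqref{eq:rec} gives $m\le z_n+4m/12$. So $m\le3z_n/2$ and $|x_{n\pm1}|\le3z_n$. Using \eqref{eq:rec} again, we get $|\omega_nx_n-z_n|\le z_n/2$.
\end{proof}

\begin{step}
Entropy of the models.
\end{step}

By Claim~\ref{cl:solve}, the central orbits of $T_1$ form a copy of the full two-sided shift on two symbols. So $T_1^N$ has entropy $N\log2$ and exactly one MME, for every $N\ge1$.

\begin{claim}\label{cl:model}
The map $T_0$ has entropy $\log2$ and no MME.
\end{claim}

\begin{proof}
Put $g_-(z)=z/2$ and $g_+(z)=\min\{2z,(1+2z)/3\}$. If $z\in[0,1]$ and $\pm x\ge z/2$, then $g_0(x,z)=g_\pm(z)$. Consider the compact space
\[
\Lambda=\{(\omega,z)\in\{\pm1\}^\Z\times[0,1]^\Z\colon z_{n+1}=g_{\omega_n}(z_n)\text{ for all }n\}
\]
with the shift map. By Claim~\ref{cl:solve}, solving \eqref{eq:rec} defines a factor map from $\Lambda$ onto the space of central orbits. It collapses $\{z\equiv0\}$ to the fixed point at the origin and is injective elsewhere. It therefore suffices to study the invariant measures of $\Lambda$ carried by $\{z_0>0\}$.

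Define the level $\ell_n\in\mathbb N$ by $2^{-\ell_n-1}<z_n\le2^{-\ell_n}$. The formulas for $g_\pm$ give
\begin{equation}\label{eq:level}
\ell_{n+1}=\max\{\ell_n-\omega_n,0\}.
\end{equation}
Thus $(\ell_n)$ is a path in the graph $G$ with vertex set $\mathbb N$ and arrows $\ell\to\ell+1$ and $\ell\to\max\{\ell-1,0\}$. Conversely, every path in the subgraph on $\{1,\dots,m\}$ is realized in $\Lambda$ by $z_n=2^{-\ell_n}$. This subgraph has entropy $\log(2\cos\frac{\pi}{m+1})$. Letting $m\to\infty$, we get $\htop(T_0)\ge\log2$.

Let $\nu$ be an invariant measure carried by $\{z_0>0\}$. Apply Lemma~\ref{lem:order} to the projection $(\omega,z)\mapsto\omega$ with $\phi=z_0$. It shows that $\nu$ has entropy at most $\log2$, with equality only if the signs $\omega_n$ are independent and uniformly distributed. By \eqref{eq:level},
\[
\ell_0\ge-(\omega_{-1}+\dots+\omega_{-n})\qquad\text{for all }n\ge1.
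\]
For independent uniform signs the right side is almost surely unbounded above, while $\ell_0$ is finite. So the entropy of $\nu$ is less than $\log2$.
\end{proof}

\begin{step}
Creating a periodic ball.
\end{step}

\begin{claim}\label{cl:ball}
There are an integer $k\ge1$, a $d$-ball $D\subset M$ of diameter less than $\gamma/2$, and a piecewise affine map $f'$ with $d_{\sup}(f,f')<\gamma/2$, with the following properties. The sets $D,f'(D),\dots,(f')^{k-1}(D)$ are pairwise disjoint, and $(f')^k|_D$ is an embedding into $\Int D$. In case \textup{(b)}, $f'$ is a homeomorphism.
\end{claim}

\begin{proof}
In case (a) we first replace $f$ by a piecewise affine map at distance less than $\gamma/4$. Take a recurrent point $x$ and a ball $V_0$ of diameter less than $\gamma/4$ with $x\in\Int V_0$. Let $k$ be the first return time of $x$ to $\Int V_0$. The points $x_i=f^i(x)$, $0\le i<k$, are distinct.

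In case (a), choose balls $V_i$ of diameter less than $\gamma/4$ with $x_i\in\Int V_i$ for $0<i<k$. Then $f(x_i)\in\Int V_{i+1}$, with indices taken modulo $k$. Choose pairwise disjoint balls $U_i\subset\Int V_i$ around the points $x_i$ with $f(U_i)\subset V_{i+1}$, and balls $D_i\subset\Int U_i$. Let $f'=f$ outside $\bigcup_i\Int U_i$. On $D_i$ let $f'$ be an embedding into $\Int D_{i+1}$, and extend it to a piecewise affine map $U_i\to V_{i+1}$. Put $D=D_0$.

In case (b), choose a ball $U\subset\Int V_0$ with $x,f^k(x)\in\Int U$. Choose a ball $D\subset\Int U$ around $x$ so small that $f^k(D)\subset\Int U$ and $f^i(D)\cap U=\emptyset$ for $0<i<k$. By Theorem~\ref{thm:disc} there is a piecewise affine homeomorphism $h'$ supported in $U$ with $h'(f^k(D))\subset\Int D$. Put $f'=h'\circ f$.
\end{proof}

\begin{step}
Inserting the models.
\end{step}

Choose $N$ with $N\log2>k\,\htop(f')$. In case (b) take $N$ even if $(f')^k|_D$ preserves the orientation of $D$, and odd otherwise. Identify $D$ with the product of the domain of the model and a cube $[-1,1]^{d-2}$ or $[-1,1]^{d-3}$. Let
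\[
e_j=(T'_j)^N\times\tfrac12\mathrm{Id}\ \text{ in case (a)},\qquad
e_j=T_j^N\times\tfrac12\mathrm{Id}\ \text{ in case (b)}.
\]
Both $e_0$ and $e_1$ have entropy $N\log2$. The map $e_0$ has no MME, and $e_1$ has exactly one.

There is a piecewise affine map $h_j\colon D\to D$, equal to the identity on $\partial D$, with $h_j\circ(f')^k|_D=e_j$. In case (a) it is obtained by extension from $(f')^k(D)\cup\partial D$. In case (b) Theorem~\ref{thm:disc} provides a homeomorphism. Extend $h_j$ by the identity and put $f_j=h_j\circ f'$. Then $d_{\sup}(f,f_j)<\gamma$. Every point of $D$ has first return time $k$ under $f_j$, and the return map is $e_j$.

Let $\nu$ be ergodic for $f_j$. If $\nu(D)=0$, then $f_j=f'$ almost everywhere, so
\[
h_\nu(f_j)\le\htop(f')<\frac{N\log2}{k}.
\]
The ergodic measures with $\nu(D)>0$ correspond bijectively to the ergodic measures of $e_j$, with entropies divided by $k$. Hence $\htop(f_j)=(N\log2)/k$, and the MMEs of $f_j$ correspond to those of $e_j$.
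\end{proof}

\begin{remark}
The graph $G$ is null recurrent, so the last paragraph of the proof of Claim~\ref{cl:model} is an instance of the criterion of Gurevich \cite{Gurevich}. Measures with entropy close to $\log2$ must drift to the origin, which plays the role that the endpoint set has in \cite{OT}.
\end{remark}

\section{Mixing examples}

In Section~4 the affine pieces that interpolate between two scaling factors were sent to a sink. In a mixing example they are part of the dynamics. The steps of the walk then vary continuously, and we use Lemma~\ref{lem:critical} in place of the graph $G$.

\subsection{A map of the square}

Let $Q=[0,1]^2$ and $\one=(1,1)$. For $p=(u,v)$ in the quadrant $\R_+^2$ put $\|p\|=\max\{u,v\}$, and order the quadrant coordinatewise. Cover it by the sectors
\[
W_1=\{2v\le u\},\qquad W_2=\{u\le2v,\ v\le2u\},\qquad W_3=\{2u\le v\},
\]
and define
\[
H(p)=\begin{cases}(2v,\ u-2v),&p\in W_1,\\ 2p-\|p\|\one,&p\in W_2,\\ (v-2u,\ 2u),&p\in W_3.\end{cases}
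\]
The formulas agree on the two rays shared by adjacent sectors. The map $H$ sends these rays to the axes and interchanges the axes. For $1<\kappa\le6/5$ let
\[
\psi(s)=\min\Big\{\kappa s,\frac{1+3s}4\Big\},\qquad \Psi(u,v)=(\psi(u),\psi(v)),\qquad F=F_\kappa=\Psi\circ H .
\]
Since $\|H(p)\|\le\|p\|$ and $\psi(1)=1$, the map $F$ sends $Q$ into itself. It is piecewise affine, and $F^{-1}(0)=\{0\}$.

\begin{theorem}\label{thm:square}
For every $\kappa\in(1,6/5]$ the system $(Q,F_\kappa)$ is mixing and has no measure of maximal entropy. Every number in $(0,\infty)$ is the entropy of an iterate of some $F_\kappa$.
\end{theorem}

\begin{proof}
The map $H$ sends each $W_i$ homeomorphically onto the quadrant, with inverses
\[
M_1(p)=(u+v,\ u/2),\qquad M_2(p)=\tfrac12(p+\|p\|\one),\qquad M_3(p)=(v/2,\ u+v).
\]
The inverse branches of $F$ are $G_i=M_i\circ\Psi^{-1}$, where $\psi^{-1}(s)=\max\{s/\kappa,(4s-1)/3\}$. All the maps $M_i$ and $G_i$ preserve the order. Moreover,
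\begin{equation}\label{eq:G}
G_i\ge\kappa^{-1}M_i,\ \text{ with equality on }\tfrac12Q,\qquad G_i(cp)\le cG_i(p)\ \text{ for }0\le c\le1,
\end{equation}
and $\|G_2(p)\|=\psi^{-1}(\|p\|)$. For a word $w=w_0\dots w_{n-1}$ put $G_w=G_{w_0}\circ\dots\circ G_{w_{n-1}}$, and define $M_w$ in the same way. A point $p$ \emph{has itinerary} $w$ if $F^j(p)\in W_{w_j}$ for $j<n$, and then $p=G_w(F^n(p))$. We use the same term for infinite sequences.

For $p\ne0$ let $\theta(p)=(v-u)/\|p\|\in[-1,1]$. Then $\theta(M_ip)=m_i(\theta(p))$ and $\log\|M_ip\|=\log\|p\|+\tau_i(\theta(p))$, where
\[
m_2(\theta)=\frac\theta2,\qquad |m_1'(\theta)|=|m_3'(\theta)|=\frac1{2(2-|\theta|)^2},\qquad |m_1|+|m_3|=\frac32,
\]
$\tau_2=0$ and $\tau_1(\theta)=\tau_3(\theta)=\log(2-|\theta|)$. On the full shift $(\{1,2,3\}^{\mathbb N},\sigma)$ define the H\"older functions
\[
\vartheta(\omega)=\lim_{n\to\infty} m_{\omega_0}\circ\dots\circ m_{\omega_n}(0),\qquad
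\tau(\omega)=\tau_{\omega_0}(\vartheta(\sigma\omega)),\qquad \xi=\log\kappa-\tau .
\]
The $m_i$ are $\frac12$-Lipschitz and the $\tau_i$ are $1$-Lipschitz. So if $\omega$ begins with a word $w$ of length $n$, then
\begin{equation}\label{eq:dist}
\big|\log\|M_wp\|-\log\|p\|-S_n\tau(\omega)\big|\le4\qquad(p\ne0).
\end{equation}

For the uniform Bernoulli measure $\eta_0$, the integral $I=\int|\vartheta|\,d\eta_0$ satisfies $3I=\frac32+\frac I2$, so $I=\frac35$. Since $\log(2-|\theta|)\ge(1-|\theta|)\log2$, we obtain
\[
\int\tau\,d\eta_0\ge\frac23\cdot\frac25\log2>\log\frac65 .
\]
Also $\xi(222\dots)=\log\kappa>0$. Thus Lemma~\ref{lem:critical} applies and defines $s_*$ and $h^*>0$.

\begin{claim}\label{cl:chain}
If two incomparable points lie in one sector, their images under $F$ are incomparable. Points of $Q$ with a common infinite itinerary are comparable.
\end{claim}

\begin{proof}
Let $p,q\in W_i$ and $p-q=(a,-b)$ with $a,b>0$. For $i=1,2,3$ the vector $H(p)-H(q)$ equals, respectively,
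\[
(-2b,\ a+2b),\qquad(2a-\delta,\ -2b-\delta),\qquad(-2a-b,\ 2a),
\]
where $\delta=\|p\|-\|q\|\in[-b,a]$. In each case the coordinates have opposite signs and their product has modulus at least $2ab$. For $i=2$ it suffices, by concavity, to check this at $\delta=a$ and $\delta=-b$. The slopes of $\psi$ are at least $3/4$, so $F$ multiplies the modulus of the product by at least $9/8$. In $Q$ this cannot continue forever.
\end{proof}

\begin{claim}\label{cl:upper}
Every ergodic measure $\nu$ satisfies $h_\nu(F)<h^*$.
\end{claim}

\begin{proof}
We may assume that $\nu(\{0\})=0$. Let $\hat Q$ be the compact set of pairs $(p,\omega)$ such that $p\in Q$ has itinerary $\omega$. Choosing the least possible symbol at each time lifts $\nu$ to an ergodic measure on $\hat Q$. Let $\eta$ be its projection to the shift.

By Claim~\ref{cl:chain}, the fibres of $(p,\omega)\mapsto\omega$ are totally ordered. The map $F$ preserves the strict order on them, because each $G_i$ preserves the order. Lemma~\ref{lem:order} with $\phi=(u+v)/2$ gives $h_\nu(F)=h_\eta(\sigma)$.

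For $(p,\omega)\in\hat Q$, the relations \eqref{eq:G} and \eqref{eq:dist} give
\[
1\ge\|p\|\ge e^{-S_n\xi(\omega)-4}\|F^n(p)\|.
\]
So $S_n\xi(\omega)\ge\log\|F^n(p)\|-4$. The right side is finite almost everywhere, and its distribution does not depend on $n$. Hence Lemma~\ref{lem:critical}(2) applies.
\end{proof}

A \emph{crossing} is a path in $Q\setminus\{0\}$ that joins the two axes. A crossing contains, in each sector, a subpath joining the two boundary rays of that sector. The image of this subpath is again a crossing. By compactness, every infinite itinerary occurs on every crossing.

\begin{claim}\label{cl:lower}
We have $\htop(F)\ge h^*$.
\end{claim}

\begin{proof}
Fix $\eps>0$. Apply the ergodic theorem and the Shannon--McMillan--Breiman theorem to $\eta_{s_*}$, and use \eqref{eq:dist}. For large $n$ we get a set $\mathcal W$ of at least $e^{n(h^*-\eps)}$ words of length $n$ with $\kappa^{-n}\|M_w\one\|\le e^{\eps n+4}$.

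Put $\ell=\lceil(\eps n+5)/\log\kappa\rceil$, and let $\bar w$ be $w$ followed by $\ell$ symbols $2$. Since $M_2\one=\one$, there is $\delta\in(0,1)$ with
\[
\|G_{\bar w}(\delta\one)\|=\delta\kappa^{-n-\ell}\|M_w\one\|<\delta\qquad(w\in\mathcal W).
\]
Let $K_w$ be the set of $p\in Q$ that have itinerary $\bar w$ and satisfy $\|p\|\ge\delta$. As $G_{\bar w}$ preserves the order, $\|F^{n+\ell}(p)\|\ge\delta$ on $K_w$.

The compact sets $K_w$ are pairwise disjoint. Indeed, a nonzero point with two itineraries of length $n$ lies on an axis at time $n$, hence not in $W_2$. Every infinite concatenation of words $\bar w$ is the itinerary of a point of the crossing $\{\|p\|=1\}$. So orbits of $F^{n+\ell}$ visit the sets $K_w$ in every prescribed order, and
\[
(n+\ell)\htop(F)\ge n(h^*-\eps).
\]
Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

By Claims~\ref{cl:upper} and~\ref{cl:lower}, $\htop(F)=h^*$ and there is no MME. We turn to mixing. Fix nonempty open sets $U,V\subset Q$.

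\begin{claim}\label{cl:cross}
Some image $F^m(U)$ contains a crossing.
\end{claim}

\begin{proof}
Take a segment of slope $-1$ in $U\cap\Int Q$. Its points are pairwise incomparable. On any arc with this property, $\theta$ is injective. By Claim~\ref{cl:chain} there is a first image of the segment that is not contained in one sector. Choose a subarc of it that lies in one sector and ends on a ray shared by two sectors. The image of this subarc has an endpoint on an axis, and so do all later images. Iterate again until the arc is not contained in one sector. It then has a subarc joining the two boundary rays of $W_1$ or of $W_3$, and the image of this subarc is a crossing.
\end{proof}

\begin{claim}\label{cl:radial}
There are $m'\in\mathbb N$ and a path $\Gamma\subset Q$, from a point of norm less than $1$ to a point of norm $1$, such that $F^{m'}(\Gamma)\subset V$.
\end{claim}

\begin{proof}
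The iterates of $G_2$ send every point of norm less than $1$ towards $0$. So some $F^{-j}(V)$ contains a segment $J=\{e^sq\colon|s|\le2\eps\}\subset\frac12Q$, with $q\ne0$ and $\eps>0$. We first show that for every sufficiently negative $t$ there is a word $w$ with
\begin{equation}\label{eq:tune}
G_w=\kappa^{-|w|}M_w\ \text{ on }J,\qquad e^{t-\eps}\one\le G_w(q)\le e^{t+\eps}\one .
\end{equation}

We have $\|M_1\one\|=2$ and $\|M_1^2\one\|=5/2$, and the logarithms of these numbers are rationally independent. Choose $i\in\{1,2\}$ so that $\lambda=\log\|M_1^i\one\|$ is not a rational multiple of $\log\kappa$. Choose $K$ so that $0,\lambda,\dots,K\lambda$ are $\eps/2$-dense modulo $\log\kappa$. Note that
\[
M_2^N(p)=\|p\|\one+2^{-N}(p-\|p\|\one).
\]
So if $N$ is large, then for all $0\le k\le K$ and $l\ge0$ the map $M_w=M_2^l(M_2^NM_1^i)^kM_2^N$ satisfies
\[
e^{-\eps/2}\one\le e^{-k\lambda}\|q\|^{-1}M_w(q)\le e^{\eps/2}\one .
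\]
Take $N$ so large that also $\kappa^N\ge4^K$. As $M_1$ at most doubles the norm, the successive preimages of $J$ stay in $\frac12Q$, which gives the first part of \eqref{eq:tune}. The numbers $\log\|q\|+k\lambda-|w|\log\kappa$ come within $\eps/2$ of every $t$ below some $t_0$, which gives the second part.

The linear map $M_1$ has spectral radius $(1+\sqrt3)/2>\kappa$. By \eqref{eq:G} there is $n$ with $\|G_1^n(e^{t_0}\one)\|\ge1$. Hence $\|G_1^n(e^t\one)\|=1$ for some $t\le t_0$. Take $w$ as in \eqref{eq:tune} for this $t$. One endpoint of $G_w(J)$ is at most $e^{t-\eps}\one$, and the other is at least $e^t\one$. By \eqref{eq:G}, the path $G_1^n(G_w(J))$ runs from norm at most $e^{-\eps}$ to norm at least $1$. Let $\Gamma$ be its initial part, up to the first point of norm $1$.
\end{proof}

For each $n$, the path $G_2^n(\Gamma)$ lies in $Q$ and ends at a point of norm $1$. Its starting point tends to $0$. So for all large $n$ it meets the crossing from Claim~\ref{cl:cross}, because two paths in a disc with alternating endpoints on the boundary must intersect. Then $F^{m+n+m'}(U)\cap V\ne\emptyset$, and $F$ is mixing.

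Finally, $\htop(F_\kappa)=\max\{h_\eta(\sigma)\colon\int\tau\,d\eta\le\log\kappa\}$. This is a positive concave function of $\log\kappa$, so it is continuous for $1<\kappa<6/5$. If $\tau(\omega)=0$, then either $\omega_0=2$, or $|\vartheta(\sigma\omega)|=1$ and $\sigma\omega$ alternates between $1$ and $3$. So invariant measures with $\int\tau\,d\eta=0$ have countable support and zero entropy. By upper semicontinuity of entropy on the shift, $\htop(F_\kappa)\to0$ as $\kappa\to1$. Thus all small positive values are attained, and iterates give the remaining ones.
\end{proof}

\subsection{A homeomorphism of the three-sphere}

The last example is a small perturbation of the suspension of a linear pseudo-Anosov map of $S^2$. Near the south pole the height performs a walk. Elsewhere we add a downward push, which outweighs the disturbance that it causes in the angular dynamics.

\begin{theorem}\label{thm:sphere}
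There is a mixing piecewise affine homeomorphism of $S^3$ with no measure of maximal entropy.
\end{theorem}

\begin{proof}
\setcounter{step}{0}
Let $Z$ be the suspension of $\T^2=\R^2/\Z^2$, that is, its join with two poles. We write its points as $(\theta,z)$ with $z\in[-1,1]$, and put $r=1-|z|$. The quotient of $Z$ by $\theta\mapsto-\theta$ is the suspension of a $2$-sphere, so it is a piecewise affine $3$-sphere.

We construct a mixing piecewise affine homeomorphism $f$ of $Z$ that commutes with this involution and has no MME. This suffices. The quotient map is at most two-to-one and invariant measures lift, so by Theorem~\ref{thm:LW} the two systems have the same set of entropies of invariant measures.

\begin{step}
Definition of $f$.
\end{step}

The hyperbolic automorphism $A=\left(\begin{smallmatrix}3&2\\2&1\end{smallmatrix}\right)$ fixes the four points $a_0,\dots,a_3$ of $\{0,\frac12\}^2$. Let $|\cdot|$ be the maximum norm, and put $b_i(\theta)=\max\{0,\frac13-|\theta-a_i|\}$. Then $\sum_ib_i\ge\frac1{12}$, and $b_i$ vanishes near $a_j$ for $j\neq i$.

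The coordinates $(X,z)=(r(\theta-a_i),z)$ form a piecewise affine chart from the suspension of the square $\{|\theta-a_i|\le\frac13\}$ onto the bipyramid $\{3|X|\le r\}$. In this chart $rb_i=r/3-|X|$. Let $w$ be a piecewise affine function on the bipyramid, even in $X$, with $|w|\le3rb_i$. For small $\eps>0$ the \emph{shear}
\[
(X,z)\mapsto(X,\ z+\eps w(X,z))
\]
is a homeomorphism of the bipyramid that fixes its boundary pointwise. We extend it to $Z$ by the identity.

Let $V$ be the composition of the two shears with $w=2rb_0$ and $w=-3rb_1$. Let $\Phi$ be the composition of the four shears with
\[
w=-\min\{rb_i,\ \max\{0,z+\tfrac12\}\},\qquad i=0,\dots,3 .
\]
Put $\hat A(\theta,z)=(A\theta,z)$ and $f=\hat A\circ\Phi\circ V$. We take $\eps$ small, and such that $\log(1+2\eps/3)/\log(1-\eps)$ is irrational. Below, $C$ denotes various constants independent of $\eps$.

Away from the poles we replace $z$ by the height $t\in\R$ that has the sign of $z$ and satisfies $r=e^{-|t|}$. Then $dz=r\,dt$. For a shear $(\theta,t)\mapsto(\theta',t')$ we have
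\[
t'-t=\eps\,\frac wr\,(1+O(\eps)),\qquad \theta'-a_i=e^{|t'|-|t|}(\theta-a_i).
\]
In particular $|\theta'-\theta|\le C|t'-t|$. Since $|dw|\le Cr(|d\theta|+|dt|)$, the function $t'-t$ is $C\eps$-Lipschitz in $(\theta,t)$. Composing, we obtain
\[
f(\theta,t)=(A\theta+\alpha(\theta,t),\ t+\beta(\theta,t)),\qquad |\alpha|,|\beta|\le C\eps,
\]
and the differences between any two points satisfy
\begin{equation}\label{eq:lip}
|\Delta\alpha|\le C(\eps|\Delta\theta|+|\Delta t|),\qquad|\Delta\beta|\le C\eps(|\Delta\theta|+|\Delta t|).
\end{equation}

On $\{t\le-\frac1{10}\}$ the map $\hat A\circ V$ has the form
\[
H(\theta,t)=(\bar A\theta,\ t+\bar\xi(\theta)).
\]
We use this formula to define $H$ on all of $\T^2\times\R$. Both $\bar A-A$ and $\bar\xi$ have supremum norm and Lipschitz constant at most $C\eps$, and $\bar\xi=\eps(2b_0-3b_1)+O(\eps^2)$. The map $\bar A$ fixes each $a_i$, and
\[
\bar\xi(a_0)=\log(1+2\eps/3),\qquad\bar\xi(a_1)=\log(1-\eps),\qquad\bar\xi(a_2)=0 .
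\]
Write $f=H+(k,-q)$, with $k$ small. Then $q\le\eps\sum_ib_i+O(\eps^2)$, and
\begin{equation}\label{eq:push}
q\ge0,\qquad|k|\le Cq,\qquad q=0\ \text{ if }t\le-1,\qquad q\ge\frac\eps{13}\ \text{ if }t\ge-\frac1{10}.
\end{equation}
Indeed, for $t\le-\frac1{10}$ the difference between $f$ and $H$ comes from $\Phi$ alone. Each of its shears lowers $t$, moves $\theta$ by at most $C$ times as much, and is the identity where $z\le-\frac12$. For $t\ge-\frac1{10}$ we have $q=\eps\sum_ib_i+O(\eps^2)$ and $|k|\le C\eps$.

\begin{step}
The map $f$ as an ordered extension of $A$.
\end{step}

Since $A$ is hyperbolic, there is $\mu\in(0,1)$ with the following property. For every bounded sequence $(c_n)_{n\in\Z}$ in $\R^2$, the equation $e_{n+1}-Ae_n=c_n$ has a unique bounded solution, and
\begin{equation}\label{eq:green}
|e_n|\le C\sum_j\mu^{2|n-j|}|c_j| .
\end{equation}
Put $[e]=\sum_n\mu^{|n|}|e_n|$. Summing \eqref{eq:green}, we see that for bounded sequences and small $\eps$,
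\begin{equation}\label{eq:shadow}
|e_{n+1}-Ae_n|\le C\eps|e_n|+|c_n|\ \text{ for all }n\quad\Longrightarrow\quad[e]\le C[c].
\end{equation}

Let $p\in\T^2\times\R$ have orbit $(\theta_n,t_n)$. Take the bounded solution $e$ for $c_n=\alpha(\theta_n,t_n)$ and put $\pi(p)=\theta_0-e_0$. Then $\pi$ is continuous, $\pi\circ f=A\circ\pi$, and $|\pi(\theta,t)-\theta|\le C\eps$.

\begin{claim}\label{cl:skew}
The map $(\pi,t)$ is a homeomorphism of $\T^2\times\R$. It conjugates $f$ to a skew product over $A$ with increasing fibre maps.
\end{claim}

\begin{proof}
Take two points with the same value of $\pi$. Let $e_n=O(\eps)$ and $d_n$ be the differences of the angles and of the heights along their orbits. The sequence $d_n$ grows at most linearly, so $[d]<\infty$. By \eqref{eq:lip} and \eqref{eq:shadow} we have $[e]\le C[d]$. Also $|d_{n+1}-d_n|\le C\eps(|e_n|+|d_n|)$, which gives
\[
[d]\le C|d_0|+C\eps([e]+[d]).
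\]
Hence $[e]+[d]\le C|d_0|$. So the points coincide if $d_0=0$. Otherwise $|d_1-d_0|\le C\eps|d_0|$, so $d_1$ has the sign of $d_0$. The map $(\pi,t)$ is continuous, injective and proper, so it is a homeomorphism by invariance of domain.
\end{proof}

The same argument applies to $H$, and the resulting semiconjugacy depends only on $\theta$. Its inverse is a homeomorphism $\vartheta=\mathrm{Id}+u$ of $\T^2$ with $\vartheta\circ A=\bar A\circ\vartheta$, $|u|\le C\eps$ and $\vartheta(a_i)=a_i$. Applying \eqref{eq:shadow} to $e_n=u(A^nx)-u(A^ny)$ gives
\[
|u(x)-u(y)|\le C\sum_n\mu^{|n|}\min\{1,\ 5^{|n|}\dist(x,y)\},
\]
so $\vartheta$ is H\"older.

Put $\xi=\bar\xi\circ\vartheta$. Then $\xi=\bar\xi+O(\eps^2)$. So the integral of $\xi$ against Lebesgue measure, which is the MME of $A$, equals $-\eps\int b_0+O(\eps^2)<0$. Since $\xi(a_0)>0$, Lemma~\ref{lem:critical} applies and defines $s_*$ and $h^*>0$.

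Finally, apply \eqref{eq:shadow} to $e_n=\theta_n-\vartheta(A^n\pi(p))$, using the bound $|k|\le Cq$. As $\beta=\bar\xi-q$ and $\bar\xi$ is $C\eps$-Lipschitz, we get
\begin{equation}\label{eq:key}
\big|\beta(p)-\xi(\pi(p))+q(p)\big|\le C\eps\sum_{j\in\Z}\mu^{|j|}q(f^j(p)).
\end{equation}

\begin{step}
There is no MME.
\end{step}

Since $\beta$ is bounded, the skew product of Claim~\ref{cl:skew} extends continuously to $\T^2\times[-\infty,\infty]$. By Lemma~\ref{lem:order}, every invariant measure $\nu$ on $\T^2\times\R$ satisfies $h_\nu(f)=h_{\pi_*\nu}(A)$.

Let $\nu$ be such a measure, assumed ergodic, and put $\eta=\pi_*\nu$. Since $S_n\beta/n=(t_n-t_0)/n$ tends to $0$ in measure, we have $\int\beta\,d\nu=0$. Integrating \eqref{eq:key} gives
\[
\int\xi\,d\eta\ge(1-C\eps)\int q\,d\nu .
\]
If $\int q\,d\nu>0$, then Lemma~\ref{lem:critical}(1) applies. Otherwise \eqref{eq:key} gives $(S_n\xi)\circ\pi=t_n-t_0$ almost everywhere. All the $t_n$ have the same distribution, so Lemma~\ref{lem:critical}(2) applies. In both cases $h_\nu(f)<h^*$. The remaining ergodic measures of $Z$ are the Dirac masses at the poles.

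It remains to show that $\htop(f)\ge h^*$. Take $s>s_*$ so close to $s_*$ that $0<\int\xi\,d\eta_s<\eps/14$. Consider the bounded continuous function $\varphi=|t+\beta|-|t|$. By \eqref{eq:push} and \eqref{eq:key}, $\varphi+\xi\circ\pi\to0$ uniformly as $t\to-\infty$, and $\varphi\le\xi\circ\pi-\eps/14$ for $t\ge1$. So $\varphi$ extends to an upper semicontinuous function on $\T^2\times[-\infty,\infty]$, with values $-\xi$ and $\xi-\eps/14$ on the two boundary tori. Both boundary functions have negative $\eta_s$-integral.

Choose $p$ such that $\pi(p)$ is generic for $\eta_s$. Let $\hat\nu$ be a limit point of the empirical measures of $p$ in the compactification. Since $S_n\varphi(p)\ge-|t_0|$, we have $\int\varphi\,d\hat\nu\ge0$. The measure $\hat\nu$ projects to the ergodic measure $\eta_s$, so its restriction to any invariant set projects to a multiple of $\eta_s$. It follows that $\hat\nu$ is not carried by the boundary tori, and that its normalized restriction to $\T^2\times\R$ projects to $\eta_s$. Thus $\htop(f)\ge h_{\eta_s}(A)$. Letting $s\to s_*$, we get $\htop(f)\ge h^*$.

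\begin{step}
The map $f$ is mixing.
\end{step}

Let $U,U'\subset\T^2\times\R$ be nonempty and open. We write $W^s$ and $W^u$ for the stable and unstable manifolds of $A$, which are dense. By Claim~\ref{cl:skew}, $U$ contains a point $p$ with $\pi(p)\in W^s(a_1)$. Along its orbit, eventually $|\theta_n-a_1|\le C\eps$, and there $\beta\le-\eps+O(\eps^2)$. So $t_n\to-\infty$, and the orbit eventually becomes an orbit of $H$. In the same way, $\beta\ge\eps/3-O(\eps^2)$ within distance $C\eps$ of $a_0$. So the backward orbit of a point $p'\in U'$ with $\pi(p')\in W^u(a_0)$ descends to $-\infty$ and becomes an orbit of $H$.

From now on we use the coordinate $x=\vartheta^{-1}(\theta)$, in which $H(x,t)=(Ax,t+\xi(x))$. Replace $U$ by a forward image and $U'$ by a backward image. An $A$-orbit that stays near a fixed point in forward or backward time converges to it in that direction. So we have points $(x,t)\in U$ and $(x',t')\in U'$ with $x\in W^s(a_1)$ and $x'\in W^u(a_0)$. The forward $H$-orbit of the first and the backward $H$-orbit of the second stay at heights at most $-2$.

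Fix $y\in W^u(a_1)\cap W^s(a_2)$ and $y'\in W^u(a_2)\cap W^s(a_0)$. Given large integers $n_0,n_1,n_2$, form the pseudo-orbit that passes through $x,y,y',x'$ at the times
\[
0,\qquad n_1,\qquad n_1+n_2,\qquad n=n_1+n_2+n_0.
\]
It follows the $A$-orbits of these points and jumps at the midpoints of the three time intervals. The jumps are exponentially small in $\min_in_i$. By \eqref{eq:green} it is shadowed by the orbit of a point $\tilde x$, with errors that decay exponentially away from the jumps. Since $\xi$ is H\"older and $\xi(a_2)=0$,
\[
S_n\xi(\tilde x)=n_1\xi(a_1)+n_0\xi(a_0)+c+o(1)\qquad\text{as }\min_in_i\to\infty,
\]
where $c$ depends only on $x,y,y',x'$.

The numbers $\xi(a_0)>0>\xi(a_1)$ are rationally independent. Given $\delta\in(0,\frac12)$, we can therefore fix arbitrarily large $n_0,n_1$ with
\[
|t+n_1\xi(a_1)+n_0\xi(a_0)+c-t'|<\delta .
\]
If $\delta$ is small and $n_0,n_1$ are large, then $(\tilde x,t)\in U$ and $H^n(\tilde x,t)\in U'$ for all large $n_2$.

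Before the first jump, the heights along this orbit are within $o(1)$ of those along the forward orbit of $(x,t)$. After the last jump, they are within $\delta+o(1)$ of those along the backward orbit of $(x',t')$. In between, they are at most a constant plus $\frac12\max\{n_1\xi(a_1),-n_0\xi(a_0)\}$. So the orbit segment stays in $\{t\le-1\}$, where $f=H$. Hence $f^n(U)\cap U'\ne\emptyset$ for all large $n$.
\end{proof}

\section{Discussion of the results}

The approximations in Theorem~\ref{thm:main} have a trapping ball, so they are not transitive. The examples of Section~5 are mixing, but they are not produced near a given map. On the Gehman dendrite both properties can be obtained together \cite{OT}. Our arguments do not achieve this on manifolds.

\begin{question}
Is every transitive piecewise affine homeomorphism of a closed manifold of dimension at least three a uniform limit of mixing piecewise affine homeomorphisms with no MME?
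\end{question}

All three constructions keep the walk near the vertex by a one-sided push, and none of them is designed to preserve volume. The conservative case seems to need a different barrier.

\begin{question}
Does every volume-preserving piecewise affine homeomorphism of a compact manifold have a measure of maximal entropy?
\end{question}

\end{document}
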